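\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MainAgain}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Formality and Domination in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milivojevi\'c, Stelzig and Zoller proved that rational formality passes from the source to the target of a map of non-zero degree between closed manifolds. We show that this fails in every positive characteristic $p$, even for maps of degree one between simply connected smooth manifolds with torsion-free homology. What remains true is that the target has a minimal $A_\infty$-model whose operations all have arity congruent to $2$ modulo $p$. For odd $p$ we deduce that an $r$-connected target of dimension at most $(p+3)r+2$ is formal. This bound is sharp for every even $r\ge 2$.
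\end{abstract}

\maketitle

\tableofcontents

In \cite{MSZ1}, Milivojevi\'c, Stelzig and Zoller proved that a closed oriented manifold is rationally formal as soon as it receives a map of non-zero degree from a rationally formal one. Their theorem is a topological counterpart of the descent of the $\partial\bar\partial$-lemma along birational morphisms \cite{DGMS}. It was known before that non-trivial triple Massey products survive such maps \cite{Ta}, while quadruple products need not \cite{MSZ2}. Formality makes sense over any coefficient field, and in positive characteristic it behaves quite differently, see \cite{Ek}, \cite{El} and \cite{CH}. The theorem of \cite{MSZ1} is proved in characteristic zero, and to our knowledge it has been open whether it holds over other fields. We answer this question negatively for every prime, and prove a substitute that is valid over all fields.

The paper has two parts. Section~\ref{sec:pos} contains the positive results. Poincar\'e duality on the chain level makes the cochains of the target a bimodule retract of the cochains of the source. We use the retraction to lift the Euler derivation to a minimal model of the target, and conclude that in characteristic $p$ only operations $m_j$ with $j\equiv2 \pmod p$ are needed (Theorem~\ref{arity}). This gives formality in a range of dimensions (Theorem~\ref{range}).

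In Section~\ref{sec:neg} we build Poincar\'e complexes, and maps of degree one between them, from identities in free Lie rings. This leads to our main result, Theorem~\ref{main}: for each $n\ge2$ there is a degree one map of closed manifolds whose source is formal over $\Z$, and whose target is formal over a field exactly when $n$ is invertible in it. The obstruction has arity $n+2$. So every arity allowed by Theorem~\ref{arity} occurs, and $n=p$ gives examples in the first dimension beyond the range of Theorem~\ref{range}.

\section{Minimal Models and Dominant Maps}
\label{sec:pos}

The first subsection fixes notation, and the second constructs the bimodule retraction. The last two subsections draw the consequences for minimal models. Throughout this section $k$ is a field, and cohomology has coefficients in $k$.

\subsection{Formality and Minimal Models}

\begin{Def}[Formality]
A space $X$ is {\em formal} over a commutative ring if its singular cochain algebra with coefficients in that ring is joined to its cohomology by a chain of quasi-isomorphisms of associative differential graded algebras.
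\end{Def}

In characteristic zero this agrees with formality in the commutative sense \cite{Sa}.

For a graded vector space $H$, let $V=sH$ be the same space with degrees lowered by one, and let $BH=\bigoplus_{j\ge1}V^{\otimes j}$ be the tensor coalgebra. An $A_\infty$-structure on $H$ is a coderivation $m$ of $BH$ of degree $1$ with $m^2=0$. Its components $m_j$, read as maps $H^{\otimes j}\to H$, have degree $2-j$. An $A_\infty$-morphism $F$ is a map of differential graded coalgebras, and its components $F_j$ have degree $1-j$. An {\em isotopy} is a coalgebra automorphism $\Phi$ of $BH$ with $\Phi_1=\id$. It acts on coderivations by conjugation. Over a field, quasi-isomorphisms of $A_\infty$-algebras and of $A_\infty$-bimodules have inverses up to homotopy, see \cite{LH}.

\begin{Def}[Minimal Model]
Let $X$ be a pointed path-connected space and $H=H^{>0}(X)$. A {\em minimal model} of $X$ is an $A_\infty$-structure $m$ on $H$ with $m_1=0$ that admits an $A_\infty$-morphism to the reduced cochains of $X$ inducing the identity of $H$.
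\end{Def}

Minimal models exist and are unique up to isotopy \cite{Kad}. The component $m_2$ is the cup product, and $X$ is formal over $k$ if and only if $m$ is isotopic to $m_2$.

\subsection{Homotopy Inner Products and Retractions}

\begin{Def}[Dominant Map]
A {\em Poincar\'e space} of dimension $d$ over $k$ is a path-connected space $X$ with finite-dimensional cohomology, together with a class $[X]\in H_d(X;k)$ for which the pairing $(x,x')\mapsto\langle xx',[X]\rangle$ is perfect. A map $f\colon Y\to X$ is {\em dominant} if $[X]=f_*\lambda$ for some $\lambda\in H_d(Y;k)$.
\end{Def}

For example, a map of closed connected oriented $d$-manifolds is dominant if its degree is non-zero in $k$. We regard $\lambda$ as a linear functional on $H^*(Y)$.

The idea of splitting $f^*$ by means of Poincar\'e duality is taken from \cite{MSZ1}. As we have no commutative cochains, we need duality as a map of bimodules. Such maps are the homotopy inner products of \cite{Tr}, which were constructed for triangulated spaces in \cite{TZ}.

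\begin{Lem}\label{inner}
Let $B=C^*(Y;k)$ and $\lambda\in H_d(Y;k)$. There is a morphism of $A_\infty$-bimodules of degree $-d$ from $B$ to its linear dual $B^\vee$ which induces $b\mapsto\lambda(b\cdot{-})$ on cohomology.
\end{Lem}

\begin{proof}
Homotopy classes of bimodule morphisms $B\to B^\vee$ correspond to linear functionals on the Hochschild homology $HH_*(B)$. The morphism attached to a functional sends the class of $1$ to the restriction of that functional along $H^*(Y)\to HH_*(B)$. So it suffices to give this last map a left inverse. For any space $Y$ one has the map of Jones \cite{J} from $HH_*(B)$ to the cohomology of the free loop space. On $H^*(Y)$ it is the pullback along evaluation at a point of the circle. Following it by restriction to the constant loops gives the left inverse.
\end{proof}

\begin{Prop}\label{retract}
Let $f\colon Y\to X$ be dominant, with $Y$ formal over $k$. Let $(H,m)$ be a minimal model of $X$, and let $G=H^{>0}(Y)$ with the cup product as its only operation. Then there is an $A_\infty$-morphism $F\colon H\to G$ with $F_1=f^*$. Moreover, if $G$ is made an $A_\infty$-bimodule over $H$ by means of $F$, there is a bimodule morphism $\pi\colon G\to H$ whose linear component is left inverse to $f^*$.
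\end{Prop}

\begin{proof}
Put $A=C^*(X;k)$ and $B=C^*(Y;k)$. By Lemma~\ref{inner} we have morphisms of $A_\infty$-bimodules over $A$,
\[
A\longrightarrow B\longrightarrow B^\vee\longrightarrow A^\vee .
\]
The composite induces $x\mapsto\langle x\cdot{-},[X]\rangle$, so it is a quasi-isomorphism. Inverting it, we obtain a bimodule morphism $B\to A$ which is left inverse to $f^*$ on cohomology.

Adjoin a unit to $(H,m)$, and choose $A_\infty$-morphisms $i\colon k\oplus H\to A$ and $q\colon B\to H^*(Y)$ inducing the identity on cohomology. The second one exists because $Y$ is formal. Set $F=qf^*i$. The morphisms $i$ and $q$ induce quasi-isomorphisms of bimodules over $k\oplus H$. Composing their inverses with $B\to A$ gives $\pi\colon H^*(Y)\to k\oplus H$.

A component of $F$ or $\pi$ with inputs of degrees $d_1,\dots,d_j$ has output of degree $1+\sum(d_l-1)$. This is positive when all $d_l$ are. Hence $F$ and $\pi$ restrict to $H$ and $G$.
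\end{proof}

\subsection{The Euler Derivation}

\begin{Def}[Euler Derivation]
For a graded vector space $H$, let $E=E_H$ be the coderivation of $BH$ whose only component is the linear map $x\mapsto|x|\,x$ on $H$.
\end{Def}

If a coderivation $u$ has a single component $H^{\otimes j}\to H$, of degree $e$, then $[E,u]=e\,u$. In particular
\[
[m,E]=\sum_{j\ge3}(j-2)\,m_j .
\]
This cocycle represents the obstruction class of Kaledin \cite{Kal}, \cite{Lu}. See \cite{Em} for versions over general rings.

\begin{Prop}\label{euler}
In the situation of Proposition~\ref{retract}, there is a coderivation $D=D_2+D_3+\cdots$ of degree $0$ such that $[m,E+D]=0$.
\end{Prop}

\begin{proof}
For an $A_\infty$-bimodule $Q$ over $H$, let
\[
C(Q)=\prod_{j\ge2}\Hom(V^{\otimes j},sQ)
\]
be the complex of Hochschild cochains with at least two inputs. Then $C(H)$ consists of the coderivations of $BH$ without linear part, with differential $[m,-]$. Likewise $C(G)$ consists of the coderivations $\eta\colon BH\to BG$ along $F$ without linear part. Its differential is $\delta\eta=m^G\eta-(-1)^{|\eta|}\eta m$, where $m^G$ is the structure of $G$.

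There are chain maps $F_*\colon C(H)\to C(G)$ and $\pi_*\colon C(G)\to C(H)$. The first is composition with $F$, and the second inserts a cochain into the module input of $\pi$. Neither lowers the number of inputs, and on the component with the fewest inputs they act by the linear parts of $F$ and $\pi$. Thus $\pi_*F_*-\id$ raises the number of inputs, so $\pi_*F_*$ is invertible. It follows that $F_*$ is injective on cohomology.

Consider $\eta=E_GF-FE_H$. Its components are $(1-j)F_j$, so it belongs to $C(G)$. Since $[m^G,E_G]=0$, we have $\delta\eta=-F_*[m,E_H]$. Hence the cocycle $[m,E_H]$ is exact in $C(H)$, as claimed.
\end{proof}

\begin{Thm}\label{arity}
Let $k$ have characteristic $p\ge0$, and let $f\colon Y\to X$ be dominant with $Y$ formal over $k$. Then $X$ has a minimal model in which $m_j=0$ unless $j\equiv2\pmod p$.
\end{Thm}

\begin{proof}
Take $m$ and $D$ as in Proposition~\ref{euler}. We first arrange that $D_j=0$ unless $j\equiv1\pmod p$. Let $\Phi$ be an isotopy whose only non-linear component is $\Phi_j=u$. Conjugating $E+D$ by $\Phi$ leaves its components of arity less than $j$ unchanged, and replaces $D_j$ by
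\[
D_j+[u,E]=D_j+(j-1)u .
\]
If $j\not\equiv1$, we can choose $u$ to make this zero. We do so for increasing $j$, conjugating $m$ at the same time. The process converges, since each arity is affected only finitely often.

Now $[E+D,-]$ preserves arity modulo $p$. So the sum $m'$ of all $m_j$ with $j\not\equiv2$ commutes with $E+D$ by itself. If $m'\neq0$ and $m_j$ is its lowest non-zero component, then the component of arity $j$ of $[E+D,m']$ is $(2-j)m_j\ne0$. This is a contradiction.
\end{proof}

\begin{Rem}
For $p=0$, Theorem~\ref{arity} is the theorem of \cite{MSZ1}. In that case the step from Proposition~\ref{euler} to formality is the known criterion of Kaledin and of Seidel, see \cite{Lu} and \cite{AS}.
\end{Rem}

\subsection{Formality in Low Dimensions}

\begin{Thm}\label{range}
Let $k$ have characteristic $p>0$, and let $f\colon Y\to X$ be dominant with $Y$ formal over $k$. Suppose that $H^i(X)=0$ for $1\le i\le r$, where $r\ge1$, and that the dimension $d$ of $X$ satisfies
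\[
d\le(p+3)r+2 .
\]
If $p$ or $d$ is odd, then $X$ is formal over $k$.
\end{Thm}

\begin{proof}
Choose $m$ as in Theorem~\ref{arity} and $F$ as in Proposition~\ref{retract}, and put $j=p+2$. An $A_\infty$-morphism from $(H,m)$ to a graded algebra is the same as a linear map $\tau$ of degree $1$ from $BH$ to that algebra with
\begin{equation}\label{twist}
\tau m+\tau\star\tau=0 ,
\end{equation}
where $\star$ is the convolution product. Let $\tau$ correspond to $F$, and write $\tau_a$ for its restriction to $V^{\otimes a}$. On $V^{\otimes j}$, equation \eqref{twist} gives
\begin{equation}\label{twistj}
\lambda\tau_1m_j+\lambda\tau_{j-1}m_2+\sum_{a+b=j}\lambda(\tau_a\star\tau_b)=0 .
\end{equation}
Let $t$ be the rotation of $V^{\otimes j}$ which moves the last factor to the front, with the Koszul sign. Since $G$ is graded commutative and $\tau$ is odd,
\begin{equation}\label{rot}
\lambda(\tau_b\star\tau_a)=-\lambda(\tau_a\star\tau_b)\,t^a .
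\end{equation}
So the terms $(a,b)$ and $(b,a)$ with $a<b$ add up to $\lambda(\tau_a\star\tau_b)(1-t^a)$. A term with $a=b$ occurs only for $p=2$. Then $d$ is odd, so we can split this term according to which of its two factors has the larger degree, and the two halves are related in the same way. As $1-t$ divides $1-t^a$, we obtain
\begin{equation}\label{psi}
\sum_{a+b=j}\lambda(\tau_a\star\tau_b)=\psi\,(1-t)
\end{equation}
for a functional $\psi$ on $V^{\otimes j}$ which vanishes outside degree $d-2$.

We now construct a morphism $\sigma=\sigma_1+\sigma_{j-1}$ from $(H,m)$ to the graded algebra $H$. Let $\sigma_1$ correspond to the identity, so that $\tau_1=f^*\sigma_1$, and write $\mu=\lambda f^*$ for evaluation on $[X]$. We require
\[
\mu\sigma_{j-1}=\lambda\tau_{j-1},\qquad \mu(\sigma_1\star\sigma_{j-1})=\psi .
\]
The first condition prescribes the values of $\sigma_{j-1}$ that lie in degree $d$. By Poincar\'e duality, the second prescribes those that lie in lower degrees. So $\sigma_{j-1}$ exists.

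It remains to check \eqref{twist} for $\sigma$. It holds in arity $2$. In the other arities below $j$, and in arity $j+1$, all its terms are zero. In arity $l$ its values have degree at least $lr+2$, which exceeds $d$ if $l\ge j+2$. In arity $j$ the values have degree at least $(p+2)r+2\ge d-r$. By duality $H^i=0$ for $d-r\le i<d$, so it is enough to check the equation after applying $\mu$. By the analogue of \eqref{rot} for $\sigma$, it then reads
\[
\lambda\tau_1m_j+\lambda\tau_{j-1}m_2+\psi(1-t)=0 ,
\]
which is \eqref{twistj} combined with \eqref{psi}. Thus $m$ is isotopic to $m_2$.
\end{proof}

\section{Non-formal Manifolds Dominated by Formal Manifolds}
\label{sec:neg}

In subsection~\ref{data} we attach a Poincar\'e complex to a system of Lie words and compute its Adams--Hilton model. Subsection~\ref{maps} provides maps of degree one and a supply of formal complexes. The examples are described in subsection~\ref{examples}, and their properties are proved in subsection~\ref{proof}.

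We fix an even integer $r\ge2$ and an integer $n\ge2$, and set
\[
N=n+3,\qquad d=rN+3 .
\]

\subsection{Lie Data and Poincar\'e Complexes}
\label{data}

By a Lie ring we mean an abelian group with a bilinear bracket which is antisymmetric and satisfies the Jacobi identity. We do not require $[x,x]=0$. With this convention, the odd-dimensional homotopy groups of a simply connected space form a Lie ring under the Whitehead product. The Hurewicz map to the homology of the loop space takes this bracket to the commutator \cite[Chapter X]{W}. We write $L(\cA)$ for the free Lie ring on a set $\cA$. Its multilinear components are the usual ones, and in particular they are free abelian.

\begin{Def}[Lie Datum]
An {\em alphabet} is a finite non-empty set $\cA$ of letters $y$ with weights $1\le w(y)\le N-2$. Each letter has a {\em dual letter} $y^*$ of weight $N-w(y)$, and these form a set $\cA^*$. A {\em Lie datum} $R$ on $\cA$ is a family of elements $R_y\in[L(\cA),L(\cA)]$ of weight $N-w(y)$ such that
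\[
\sum_{y\in\cA}[y,R_y]=0 .
\]
We record it as the tensor $\sum y\otimes R_y$. We put $\omega=\sum[y,y^*]$, and define homomorphisms $\ell,\rho\colon L(\cA\sqcup\cA^*)\to L(\cA)$ by
\[
\ell(y)=\rho(y)=y,\qquad \ell(y^*)=0,\qquad\rho(y^*)=R_y .
\]
\end{Def}

For a set $\mathcal B$ of weighted letters, let $S(\mathcal B)$ be the wedge of the spheres $S^{rw(y)+1}$, $y\in\mathcal B$. An element of $L(\mathcal B)$ of weight $w$ gives a class in $\pi_{rw+1}S(\mathcal B)$. Let
\[
\Sigma=S(\cA\sqcup\cA^*)\cup_\omega e^{d-1}.
\]
Up to homotopy this is a connected sum of products of two spheres. The homomorphisms $\ell$ and $\rho$ give maps $S(\cA\sqcup\cA^*)\to S(\cA)$, and both kill $\omega$.

\begin{Def}[Realization]
A {\em realization} of $R$ is the homotopy pushout $P$ of
\[
S(\cA)\stackrel{\ell}{\longleftarrow}\Sigma\stackrel{\rho}{\longrightarrow}S(\cA),
\]
for some choice of extensions of $\ell$ and $\rho$ over the top cell of $\Sigma$.
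\end{Def}

We will make use of the freedom in this choice. Given a pointed map $u\colon\Sigma\to Z$ and $\gamma\in\pi_{d-1}Z$, let $u^\gamma$ be the map obtained by pinching a sphere off the top cell and mapping it by $\gamma$. Two maps which are homotopic on $S(\cA\sqcup\cA^*)$ differ, up to homotopy, by such a modification.

We need three standard facts about a simply connected finite complex $Z$ with trivial $1$-skeleton, see \cite{AH} and \cite{FHT}.
\begin{itemize}
\item The chain algebra $C_*(\Omega Z;\Z)$ has a free model, the Adams--Hilton model, with a generator of degree $i-1$ for each cell of dimension $i>0$. The differential of a generator may be taken to be any cycle representing the Hurewicz image of the attaching map.
\item The model of a union of two subcomplexes is the pushout of their models. Thus $C_*(\Omega-;\Z)$ takes homotopy pushouts of such spaces to homotopy pushouts of differential graded algebras.
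\item The bar construction of a model is joined to $C_*(Z;\Z)$ by quasi-isomorphisms of differential graded coalgebras which are free as abelian groups. If the differential of the model is decomposable, then the suspended generators form a basis of $\widetilde H_*(Z;\Z)$, and the quadratic part of the differential is dual to the cup product. Over a field, the whole differential is then dual to a minimal model of $Z$.
\end{itemize}

\begin{Prop}\label{model}
For every realization $P$ of $R$, a model of $C_*(\Omega P;\Z)$ is the free algebra
\[
\bA(R)=\Z\langle y,\,e_y,\,v\rangle_{y\in\cA},\qquad \partial y=0,\quad \partial e_y=R_y,\quad \partial v=\sum_y[y,e_y],
\]
where $|y|=rw(y)$, $|e_y|=r(N-w(y))+1$ and $|v|=d-1$. The space $P$ is an $r$-connected Poincar\'e complex of dimension $d$ with torsion-free homology.
\end{Prop}

\begin{proof}
The model of $S(\cA)$ is $\Z\langle y\rangle$ with zero differential. The model of $\Sigma$ is $\Z\langle y,y^*,z\rangle$ with $\partial z=\omega$. Any models of the maps $\ell$ and $\rho$ are given on the cycles $y$ and $y^*$ by the formulas defining $\ell$ and $\rho$. They send $z$ to zero, because $z$ has odd degree and $\Z\langle y\rangle$ is concentrated in even degrees.

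Adjoin generators $e_y$ and $v$ to the model of $\Sigma$, with
\[
\partial e_y=y^*,\qquad \partial v=\sum[y,e_y]-z .
\]
Replacing the generator $z$ by $\partial v$ shows that the projection of this algebra onto $\Z\langle y\rangle$ is a quasi-isomorphism. We have thus factored $\ell$ as a free extension followed by a quasi-isomorphism. The pushout of this free extension along $\rho$ is $\bA(R)$.

The space $P$ is simply connected and has the homotopy type of a finite complex. The differential of $\bA(R)$ is decomposable. So the reduced homology of $P$ is free and lies in degrees $r+1,\dots,d$, and $H_d(P)=\Z$. The formula for $\partial v$ says that the cup product pairing is unimodular.
\end{proof}

\subsection{Degree One Maps and Cubic Data}
\label{maps}

\begin{Def}[Morphism]
Let $R'$ and $R$ be Lie data on $\cA'$ and $\cA$. A {\em morphism} $R'\to R$ is a weight-preserving homomorphism
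\[
g\colon L(\cA'\sqcup\cA'^*)\to L(\cA\sqcup\cA^*)
\]
which takes $L(\cA')$ into $L(\cA)$ and satisfies $g(\omega')=\omega$, $g\ell'=\ell g$ and $g\rho'=\rho g$.
\end{Def}

\begin{Prop}\label{degree}
Suppose there is a morphism $R'\to R$. Then for every realization $P'$ of $R'$ there are a realization $P$ of $R$ and a map $P'\to P$ of degree one.
\end{Prop}

\begin{proof}
The morphism $g$ gives maps $h\colon S(\cA')\to S(\cA)$ and $S(\cA'\sqcup\cA'^*)\to S(\cA\sqcup\cA^*)$. Since $g(\omega')=\omega$, the second one induces a map of mapping cones $\bar g\colon\Sigma'\to\Sigma$. It has degree one on the top cell and satisfies $(u\bar g)^\gamma\simeq u^\gamma\bar g$ for all $u$ and $\gamma$.

Choose any extensions of $\ell$ and $\rho$ to $\Sigma$. The maps $h\ell'$ and $\ell\bar g$ are homotopic on $S(\cA'\sqcup\cA'^*)$. Hence $h\ell'\simeq\ell^\gamma\bar g$ for some $\gamma$, and in the same way $h\rho'\simeq\rho^{\gamma'}\bar g$ for some $\gamma'$. Let $P$ be the realization defined by $\ell^\gamma$ and $\rho^{\gamma'}$. The two homotopies give a map $P'\to P$. It has degree one by naturality of the Mayer--Vietoris isomorphism $H_d(P)\cong H_{d-1}(\Sigma)$.
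\end{proof}

\begin{Def}[Cubic Datum]
For elements $x,y,z$ of a Lie ring put
\[
T(x,y,z)=x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y].
\]
A {\em cubic datum} is an integer combination of tensors $T(x,y,z)$, each formed from three distinct letters of total weight $N$. By the Jacobi identity it is a Lie datum.
\end{Def}

\begin{Prop}\label{cubic}
Every realization of a cubic datum is formal over $\Z$ and over every field. For some realization, the fundamental class lies in the image of the stable Hurewicz map.
\end{Prop}

\begin{proof}
The differential of $\bA(R)$ is purely quadratic. So $\bA(R)$ is the cobar construction of the coalgebra $H_*(P;\Z)$, and its bar construction is quasi-isomorphic to that coalgebra. We obtain a chain of coalgebra quasi-isomorphisms between $H_*(P;\Z)$ and $C_*(P;\Z)$. All complexes in it are free and bounded below. Applying $\Hom(-,\Z)$ or $\Hom(-,k)$ proves formality.

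For the second claim, start with any extensions $\ell$ and $\rho$. Let $q_y$ be the projection of $S(\cA)$ onto the sphere of the letter $y$. It kills all brackets of two distinct letters. So $q_y\ell$ and $q_y\rho$ are homotopic on $S(\cA\sqcup\cA^*)$, and $q_y\ell\simeq(q_y\rho)^{\gamma_y}$ for some $\gamma_y$. Replace $\rho$ by $\rho^\gamma$, where $\gamma$ is the sum of the images of the $\gamma_y$ in $\pi_{d-1}S(\cA)$. Then $q_y\ell\simeq q_y\rho$ for all $y$. A finite wedge is stably a product, so $\ell$ and $\rho$ are now stably homotopic.

Whitehead products suspend to zero. Hence there is a reduced stable homotopy class $\alpha\in\pi^s_{d-1}(\Sigma)$ of degree one on the top cell. The inclusion $\iota\colon S(\cA)\to\Sigma$ is a section of $\ell$. Replacing $\alpha$ by $\alpha-\iota_*\ell_*\alpha$, we get $\ell_*\alpha=\rho_*\alpha=0$. By the Mayer--Vietoris sequence in stable homotopy, $\alpha$ is the boundary of a class in $\pi^s_d(P)$. The Hurewicz image of that class generates $H_d(P)$.
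\end{proof}

\subsection{The Examples}
\label{examples}

Take letters $a_1,\dots,a_N$ of weight $1$, and picture them on the sides of an $N$-gon. For $i\le j$ write
\[
a_{i,j}=[\cdots[[a_i,a_{i+1}],a_{i+2}],\dots,a_j],\qquad
b_i=[a_i,[a_{i+1},\dots,[a_{N-1},a_N]\cdots]],
\]
with $a_{i,i}=a_i$ and $b_N=a_N$. Define
\[
W=a_1\otimes b_2+\sum_{i=2}^{N-1}a_i\otimes[b_{i+1},a_{1,i-1}]+a_N\otimes a_{1,N-1}.
\]
Write $x\circ y=x\otimes y+y\otimes x$. We have
\[
T(a_{1,i-1},a_i,b_{i+1})=a_{1,i-1}\otimes b_i+a_i\otimes[b_{i+1},a_{1,i-1}]+b_{i+1}\otimes a_{1,i},
\]
and summing over $i$ gives
\begin{equation}\label{fan}
\sum_{i=2}^{N-1}T(a_{1,i-1},a_i,b_{i+1})=W+\sum_{i=2}^{N-2}a_{1,i}\circ b_{i+1}.
\end{equation}
In particular the bracket map $x\otimes y\mapsto[x,y]$ sends $W$ to zero.

\begin{Def}[Polygon Datum]\label{polygon}
Let $\mathcal I$ consist of the pair $(1,2)$ and of all pairs of non-adjacent sides, that is, all $(i,j)\ne(1,N)$ with $j-i\ge2$. Put $n_{12}=n$, and $n_{ij}=1$ for the other pairs in $\mathcal I$. Let $\cA$ consist of the letters $a_i$ and of a letter $c_{ij}$ of weight $N-2$ for each $(i,j)\in\mathcal I$. The {\em polygon datum} is
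\[
\sum_{y\in\cA}y\otimes R_y=W+\sum_{(i,j)\in\mathcal I}n_{ij}\,T(c_{ij},a_i,a_j).
\]
\end{Def}

For later use we note that
\begin{equation}\label{relations}
R_{c_{ij}}=n_{ij}[a_i,a_j],\qquad R_{a_N}=a_{1,N-1}+\sum_{j=2}^{N-2}[c_{jN},a_j].
\end{equation}
The manifold $X$ in the next theorem is homotopy equivalent to a realization of the polygon datum.

\begin{Thm}\label{main}
For every $n\ge2$ and every even $r\ge2$ there are closed, smooth, $r$-connected manifolds $X$ and $Y$ of dimension $(n+3)r+3$, stably parallelizable and with torsion-free homology, and a map $Y\to X$ of degree one, such that:
\begin{itemize}
\item $Y$ is formal over $\Z$ and over every field;
\item $X$ is formal over a field $k$ if and only if $n\ne0$ in $k$.
\end{itemize}
\end{Thm}

The proof occupies subsection~\ref{proof}.

\begin{Rem}
The role of $n$ can be seen in \eqref{fan}. The left side is a sum over the triangles of a triangulation of the $N$-gon. It becomes cubic once the Lie words in it are treated as new letters. It differs from $W$ by one term for each of the $N-3=n$ diagonals. We will show that, up to corrections which can be absorbed into a morphism, all these diagonals contribute the same term. Their total is then $n$ times this term, and it is absorbed by the relation $n[a_1,a_2]$.
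\end{Rem}

\begin{Exa}[Pentagon]
For $n=r=2$ we get a $2$-connected $13$-manifold $X$. Its Betti numbers in degrees $0,3,6,7,10,13$ are $1,5,6,6,5,1$, and the others vanish. It is formal over every field of characteristic different from $2$. In characteristic $2$ its operation $m_4$ cannot be removed, although $X$ receives a degree one map from an integrally formal manifold.
\end{Exa}

\begin{Rem}
Taking $n=p$ shows that, for even $r$, the bound of Theorem~\ref{range} cannot be raised. We do not address sharpness for odd $r$. For $p=2$ and even $d$, Theorem~\ref{ar}

Wait, let me fix that label. \end{Rem}

\end{document}

The text above broke off inside the last remark. The paper continues below; this replaces that remark and the closing \verb|\end{document}| line.

\begin{Rem}
Taking $n=p$ shows that, for even $r$, the bound of Theorem~\ref{range} cannot be raised. We do not address sharpness for odd $r$. For $p=2$ and even $d$, Theorem~\ref{arity} gives formality when $d\le4r+1$, for degree reasons. The remaining even dimensions up to $5r+2$ are not decided here.
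\end{Rem}

\subsection{Proof of Theorem \ref{main}}
\label{proof}

\begin{MainAgain}
For every $n\ge2$ and every even $r\ge2$ there are closed, smooth, $r$-connected manifolds $X$ and $Y$ of dimension $(n+3)r+3$, stably parallelizable and with torsion-free homology, and a map $Y\to X$ of degree one, such that:
\begin{itemize}
\item $Y$ is formal over $\Z$ and over every field;
\item $X$ is formal over a field $k$ if and only if $n\ne0$ in $k$.
\end{itemize}
\end{MainAgain}

\begin{proof}
Let $R$ be the polygon datum. By Lemma~\ref{exists} below, there is a morphism $R'\to R$ with $R'$ cubic. Proposition~\ref{cubic} gives a realization $P'$ of $R'$ which is formal over $\Z$ and over every field, and whose fundamental class is stably spherical. Proposition~\ref{degree} gives a realization $P$ of $R$ and a map $P'\to P$ of degree one. So the fundamental class of $P$ is stably spherical as well.

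We now use the following case of the Browder--Novikov theorem \cite[Chapter II, \S3]{B}. A simply connected finite Poincar\'e complex of odd dimension at least $5$, whose fundamental class is stably spherical, is homotopy equivalent to a closed smooth stably parallelizable manifold. Since $d$ is odd, this applies to $P'$ and $P$, and we call the resulting manifolds $Y$ and $X$. Their connectivity and homology are given by Proposition~\ref{model}. It remains to decide when $X$ is formal.

Suppose that $n=0$ in $k$ and that $X$ is formal over $k$. Let $\bA=\bA(R)\otimes k$, and let $\partial_2$ be the quadratic part of its differential. Dualizing an isotopy between minimal models gives an isomorphism
\[
\Psi\colon(\bA,\partial)\to(\bA,\partial_2)
\]
whose linear part is the identity. It fixes each $a_i$, since there are no decomposable elements of degree $r$.

Let $U$ be the algebra of upper triangular $N\times N$ matrices over $k$, with zero differential, and give the matrix unit $u_{ij}$ the degree $r(j-i)$. Define $\chi\colon\bA\to U$ by sending $a_i$ to $u_{i,i+1}$ for $i<N$, and all other generators to zero. Then $\chi\partial_2=0$. Indeed $n[a_1,a_2]=0$, the images of $a_i$ and $a_j$ commute for $j-i\ge2$, and every other term of $\partial_2$ on a generator contains some $c_{ij}$ or $e_y$.

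Consequently $\chi\Psi$ kills the boundary $R_{a_N}$. On the other hand, $\chi\Psi(c_{jN})$ has degree $r(N-2)$, so it is a combination of $u_{1,N-1}$ and $u_{2,N}$. Both of these commute with $u_{j,j+1}$ for $2\le j\le N-2$. By \eqref{relations},
\[
\chi\Psi(R_{a_N})=\chi(a_{1,N-1})=u_{1,N}\ne0 .
\]
This contradiction shows that $X$ is not formal over $k$.

Suppose next that $n\ne0$ in $k$. The minimal model dual to $\bA(R)\otimes k$ has only the components $m_2$ and $m_{n+2}$. In arity $n+2$, the equation of Proposition~\ref{euler} reads $n\,m_{n+2}=[D_{n+1},m_2]$. So the isotopy whose only non-linear component is $-D_{n+1}/n$ yields a minimal model with $m_j=0$ for $3\le j<N$.

The operations with $j\ge N$ vanish for degree reasons. Each homogeneous element of $V=sH^{>0}(X)$ has degree $r$ or degree at least $r+2$. Hence such an operation has values in degree $rN+2=d-1$ or in degrees above $d$, and the cohomology of $X$ is zero there. So $X$ is formal over $k$.
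\end{proof}

We are left with the construction of the morphism. For a non-empty set $I\subset\{1,\dots,N\}$, let $L_I$ be the part of the free Lie ring which is multilinear in the $a_i$ with $i\in I$. We call a list of elements {\em complementary} if they lie in groups $L_I$ whose index sets form a partition of $\{1,\dots,N\}$. Let $J$ be the ideal of $L(a_1,\dots,a_N)$ generated by the elements
\[
\rho(c_{ij}^*)=n_{ij}[a_i,a_j],\qquad(i,j)\in\mathcal I .
\]

\begin{Def}[Negligible Tensor]\label{negl}
A tensor in $L(\cA)\otimes L(\cA)$ is {\em negligible} if it has the form
\[
\sum_\alpha T(x_\alpha,y_\alpha,z_\alpha)-\sum_\beta x_\beta\otimes\rho(\theta_\beta),
\]
where
\begin{itemize}
\item each triple $x_\alpha,y_\alpha,z_\alpha$ is complementary;
\item each $x_\beta$ lies in some $L_I$ with $|I|\le N-2$, and $\theta_\beta\in L(\cA\sqcup\cA^*)$ has weight $N-|I|$ and satisfies $\ell(\theta_\beta)=0$;
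\item $\sum_\beta[x_\beta,\theta_\beta]=0$.
\end{itemize}
The negligible tensors form a group, and we write $\sim$ for congruence modulo this group.
\end{Def}

\begin{Lem}\label{moves}
\textup{(a)} If $x,y,z,w$ are complementary, then
\[
[x,y]\circ[z,w]-[x,z]\circ[y,w]+[x,w]\circ[y,z]\sim0 .
\]
\textup{(b)} If $x,y$ are complementary, both of weight at least $2$, and $x\in J$, then $x\circ y\sim0$.
\end{Lem}

\begin{proof}
(a) Expand the sum
\begin{multline*}
T([x,y],z,w)-T([x,z],y,w)+T([x,w],y,z)\\
+T([y,z],x,w)-T([y,w],x,z)+T([z,w],x,y).
\end{multline*}
The first terms of the six summands add up to the tensor in (a). The terms beginning with $w$ add up to
\[
w\otimes\big([[x,y],z]-[[x,z],y]+[[y,z],x]\big)=0 .
\]
The sum is antisymmetric in $x,y,z,w$, so the terms beginning with $x$, $y$ or $z$ cancel too.

(b) By linearity we may assume that $y=[y_1,y_2]$ with $x,y_1,y_2$ complementary. Since $x\in J$, we can write $x=\rho(\theta)$, where $\theta$ has the same weight as $x$ and lies in the ideal generated by the $c_{ij}^*$. Then
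\[
x\circ y=T(x,y_1,y_2)+y\otimes\rho(\theta)-y_1\otimes\rho([y_2,\theta])-y_2\otimes\rho([\theta,y_1]).
\]
This is negligible, because the Jacobi identity gives
\[
[[y_1,y_2],\theta]-[y_1,[y_2,\theta]]-[y_2,[\theta,y_1]]=0 . \qedhere
\]
\end{proof}

\begin{Lem}\label{Wnegl}
The tensor $W$ is negligible.
\end{Lem}

\begin{proof}
We first check that
\begin{equation}\label{concat}
[a_{i,l},a_{l+1,j}]\equiv a_{i,j}\pmod J\qquad\text{for } i\le l<j,\ (i,j)\ne(1,N).
\end{equation}
For $j=l+1$ this is the definition of $a_{i,j}$. For larger $j$ the left side equals
\[
[[a_{i,l},a_{l+1,j-1}],a_j]+[a_{l+1,j-1},[a_{i,l},a_j]] .
\]
The second term lies in $J$, because $a_j$ commutes with $a_i,\dots,a_l$ modulo $J$. So \eqref{concat} follows by induction on $j$. It implies $b_i\equiv a_{i,N}\pmod J$ for $i\ge2$.

Now let $2\le i\le N-2$, and apply Lemma~\ref{moves}(a) to
\[
(x,y,z,w)=(a_1,\ a_{2,i},\ a_{i+1,N-1},\ a_N).
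\]
By Lemma~\ref{moves}(b) we may change each of the six brackets modulo $J$. We have
\[
[x,y]\equiv a_{1,i},\qquad[z,w]\equiv b_{i+1},\qquad[x,z]\equiv0,\qquad[y,z]\equiv a_{2,N-1}.
\]
Therefore
\[
a_{1,i}\circ b_{i+1}\sim-[a_1,a_N]\circ a_{2,N-1}.
\]
The right side does not depend on $i$, and $i$ takes $N-3=n$ values. Hence
\[
\sum_{i=2}^{N-2}a_{1,i}\circ b_{i+1}\sim\big(n[a_1,a_2]\big)\circ b_3\sim0 ,
\]
where the last step is Lemma~\ref{moves}(b) again. The claim now follows from \eqref{fan}.
\end{proof}

\begin{Lem}\label{exists}
The polygon datum $R$ receives a morphism from a cubic datum.
\end{Lem}

\begin{proof}
Choose a basis of $L_I$ for each $I$ with $2\le|I|\le N-2$. Let $\cA'$ be $\cA$ together with a new letter of weight $|I|$ for each of these basis elements. Let $g\colon L(\cA')\to L(\cA)$ fix the letters of $\cA$ and send each new letter to its basis element. The elements $g(y)$, for $y\in\cA'$, form a basis of a direct summand of $L(\cA)$.

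By Lemma~\ref{Wnegl} we can write $W$ as in Definition~\ref{negl}. We expand all $x_\alpha,y_\alpha,z_\alpha,x_\beta$ in the basis $g(y)$, and add $\sum n_{ij}T(c_{ij},a_i,a_j)$ to both sides. This gives a cubic datum $R'$ on $\cA'$, and elements $\theta_y$ of weight $N-w(y)$, such that
\[
\sum_{y\in\cA}y\otimes R_y=\sum_{y\in\cA'}g(y)\otimes g(R'_y)-\sum_{y\in\cA'}g(y)\otimes\rho(\theta_y),
\]
with $\ell(\theta_y)=0$ and $\sum[g(y),\theta_y]=0$. Comparing the coefficients of $g(y)$, we find
\[
g(R'_y)=\begin{cases}R_y+\rho(\theta_y)&\text{if } y\in\cA,\\ \rho(\theta_y)&\text{otherwise.}\end{cases}
\]
Extend $g$ to the dual letters by
\[
g(y^*)=\begin{cases}y^*+\theta_y&\text{if } y\in\cA,\\ \theta_y&\text{otherwise.}\end{cases}
\]
The formula for $g(R'_y)$ says that $g\rho'=\rho g$, and $\ell(\theta_y)=0$ gives $g\ell'=\ell g$. Finally $g(\omega')=\omega+\sum[g(y),\theta_y]=\omega$. So $g$ is a morphism $R'\to R$.
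\end{proof}

\end{document}
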